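\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\lc}{\preceq_{\mathrm{c}}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\sbm}{\mathrm{SBM}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\MCov}{MCov}
\DeclareMathOperator{\Law}{Law}
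\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bary}{bary}

\title{The decomposition into Bass martingales\\ under minimal moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Schachermayer and Tschiderer proved that, for marginals with finite second moments, stretched Brownian motion splits into Bass martingales along the De March--Touzi paving. We determine the moments that such a decomposition requires.

Any two probability measures on $\Rd$ in convex order, with first moments only, are joined by a martingale transport which splits into Bass martingales along some convex paving. If the terminal law integrates $|y|\sqrt{\log(2+|y|)}$, then stretched Brownian motion is such a transport, its paving is that of De March and Touzi, and all dual optimizing sequences converge in mean at an optimal, dimension-free rate. For $d\geqslant2$ this condition is sharp: under every weaker moment condition there is an irreducible pair which is joined by no Bass martingale.

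\medskip
\noindent\textit{MSC 2020:} Primary 60G42, 60G44; secondary 49Q22.

\noindent\textit{Keywords:} martingale transport, McCann's theorem, stretched Brownian motion, Bass martingale, convex paving.
\end{abstract}

\section{Introduction}

Let $\mu,\nu\in\PP_1(\Rd)$ be probability measures with finite first moments, in convex order $\mu\lc\nu$. By Strassen's theorem \cite{Str65}, this is exactly the situation in which the set $\MT(\mu,\nu)$ of \emph{martingale transports} is nonempty. Its elements are the couplings $\pi(dx,dy)=\mu(dx)\,\pi_x(dy)$ of $\mu$ and $\nu$ for which $\pi_x$ has barycenter $x$.

Write $\gamma$ for the standard Gaussian law, and $\MCov(p,q)$ for the supremum of $\int\ip yz$ over all couplings of $p$ and $q$. The \emph{stretched Brownian motion} $\pi^{\sbm}$, introduced in \cite{BBHK20} for marginals with second moments, is the optimizer of
\begin{equation}\label{primal}
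P(\mu,\nu)=\sup_{\pi\in\MT(\mu,\nu)}\int\MCov(\pi_x,\gamma)\,\mu(dx).
\end{equation}
The dual problem, found in \cite{BBST}, is
\begin{equation}\label{dual}
D(\mu,\nu)=\inf_{\psi}\DD(\psi),\qquad
\DD(\psi)=\int\psi\,d\nu-\int\varphi_\psi\,d\mu,\qquad \varphi_\psi=(\psi^**\gamma)^*.
\end{equation}
Here $\psi$ ranges over the \emph{admissible} functions, that is, the lower semicontinuous convex functions $\Rd\to(-\infty,+\infty]$ in $L^1(\nu)$. The building blocks of stretched Brownian motion go back to Bass \cite{Bas83}.

\begin{definition}
Let $(B_t)_{0\leqslant t\leqslant1}$ be a Brownian motion in $\Rd$ with any initial law, and let $v\colon\Rd\to\R$ be convex with $\nabla v(B_1)$ integrable. Then $M_t=\E[\nabla v(B_1)\,|\,B_t]$ is a \emph{Bass martingale} with potential $v$, and $\Law(M_0,M_1)$ is a \emph{Bass coupling}.
\end{definition}

Bass martingales are the martingale counterpart of Brenier maps. McCann \cite{McC95} showed that Brenier maps exist even when the transport cost is infinite. We ask to what extent the same is true here.

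\subsection{The irreducible case}

The pair $(\mu,\nu)$ is \emph{irreducible} if, whenever $\mu(A)>0$ and $\nu(A')>0$, some $\pi\in\MT(\mu,\nu)$ charges $A\times A'$. The marginals of a Bass martingale are irreducible, because all translates of $\gamma$ are equivalent. Conversely, an irreducible pair is known to be joined by a Bass martingale if it has second moments \cite{BBST}, if it has moments of some order $p>1$ \cite{HJLOP}, or if $d=1$ \cite{AM26}. In higher dimensions we find the exact threshold.

\begin{theorem}[\textsc{Irreducible case}]\label{thm:irr}
Let $d\geqslant2$ and let $\Phi\colon[0,\infty)\to[0,\infty)$ be nondecreasing. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item Every irreducible pair $\mu\lc\nu$ in $\PP_1(\Rd)$ with $\int\Phi(|y|)\,\nu(dy)<\infty$ is joined by a Bass martingale.
\item $\displaystyle\liminf_{r\to\infty}\frac{\Phi(r)}{r\sqrt{\log r}}>0$.
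\end{enumerate}
\end{theorem}

In particular, the direct analogue of McCann's theorem is false in the plane.

\subsection{The main theorem: general case}

For $\pi\in\MT(\mu,\nu)$ let $C(x)$ be the closed convex hull of $\supp\pi_x$, and call $I(x)=\ri C(x)$ the \emph{cell} of $x$. Let $\kappa$ be the law of $I(x)$ under $\mu$. Disintegration gives
\[
\mu=\int\mu^I\,\kappa(dI),\qquad \pi=\int\pi^I\,\kappa(dI),\qquad
\pi^I(dx,dy)=\mu^I(dx)\,\pi_x(dy)\in\MT(\mu^I,\nu^I),
\]
where $\nu^I$ denotes the second marginal of $\pi^I$. For $\kappa$-a.e.\ $I$ we have $\mu^I(I)=1$, and $\overline I$ is the closed convex hull of $\supp\nu^I$.

\begin{definition}
The transport $\pi$ \emph{decomposes into Bass martingales} if the cells $I(x)$, for $x$ in a set of full $\mu$-measure, are pairwise equal or disjoint, and $\pi^I$ is a Bass coupling for $\kappa$-a.e.\ $I$. It is \emph{maximal} if every $\pi'\in\MT(\mu,\nu)$ satisfies $\pi'_x(C(x))=1$ for $\mu$-a.e.\ $x$.
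\end{definition}

The cells of a maximal transport form the De March--Touzi paving \cite{DMT19}. Schachermayer and Tschiderer \cite{ST24} proved that, for $\mu,\nu\in\PP_2(\Rd)$, stretched Brownian motion is maximal and decomposes into Bass martingales. Our main result removes the moment assumption from the existence of a decomposition, and identifies what is needed for maximality.

\begin{theorem}[\textsc{General case}]\label{thm:main}
\
\begin{enumerate}[label=(\arabic*)]
\item\label{m1} For all $\mu\lc\nu$ in $\PP_1(\Rd)$ there is $\pi\in\MT(\mu,\nu)$ which decomposes into Bass martingales.
\item\label{m2} Suppose in addition that
\begin{equation}\label{L}
\int|y|\sqrt{\log(2+|y|)}\;\nu(dy)<\infty. \tag{L}
\end{equation}
Then $P(\mu,\nu)=D(\mu,\nu)<\infty$, and \eqref{primal} has a unique optimizer $\pi^{\sbm}$. It is maximal and decomposes into Bass martingales. For $\kappa$-a.e.\ $I$, the Bass coupling $\pi^I$ is the stretched Brownian motion from $\mu^I$ to $\nu^I$.
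\item\label{m3} Let $d\geqslant2$ and let $\Phi$ violate condition (2) of Theorem \ref{thm:irr}. Then there are $\mu\lc\nu$ in $\PP_1(\Rd)$ with $\int\Phi(|y|)\,\nu(dy)<\infty$ for which no maximal transport decomposes into Bass martingales.
\end{enumerate}
\end{theorem}

Condition \eqref{L} is also equivalent to $D(\mu,\nu)<\infty$ (Proposition \ref{prop:dual}). So the next theorem covers every pair for which the dual problem is finite. We write $\Sub(\psi)=\DD(\psi)-D(\mu,\nu)$, and $\psi^I$ for the conjugate of the Bass potential of $\pi^{\sbm}$ on the cell $I$. This function is unique up to adding an affine function.

\begin{theorem}[\textsc{Dual convergence}]\label{thm:dual}
Assume \eqref{L}.
\begin{enumerate}[label=(\arabic*)]
\item\label{d1} Every admissible $\psi$ with $\DD(\psi)<\infty$ satisfies
\begin{equation}\label{rate}
\int\inf_{\aff}\big\|\psi+\aff-\psi^{I(x)}\big\|_{L^1(\pi_x^{\sbm})}\,\mu(dx)
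\leqslant5\sqrt{P(\mu,\nu)\,\Sub(\psi)}+3\,\Sub(\psi),
\end{equation}
where the infimum is over all affine functions.
\item\label{d2} Let $\psi_n$ be admissible with $\sum_n\Sub(\psi_n)<\infty$. For $\kappa$-a.e.\ $I$ the sequence $(\psi_n)$ is optimizing for $(\mu^I,\nu^I)$. Moreover, with a suitable normalization of $\psi^I$, there are nonnegative functions $\psi_n+\aff_n$ which converge to $\psi^I$ on $I$, on $\Rd\setminus\overline I$, and $\nu^I$-almost surely. The limit is finite on $I$ and $\nu^I$-a.s., and infinite off $\overline I$.
\item\label{d3} For $\kappa$-a.e.\ $I$ the function $\psi^I$ is a dual optimizer, in the sense that
\[
\max_{\pi'\in\MT(\mu^I,\nu^I)}\int\Big(\int\psi^I\,d\pi'_x-\varphi_{\psi^I}(x)\Big)\,\mu^I(dx)=P(\mu^I,\nu^I).
\]
\end{enumerate}
\end{theorem}

In \cite{ST24} the $\psi_n$ have quadratic growth, the numbers $\Sub(\psi_n)$ are summable, and the convergence is qualitative and excludes the relative boundaries of the cells. Estimate \eqref{rate} applies to every optimizing sequence and includes the boundaries. Both of its terms have the right order. Indeed, for $d=1$, $\mu=\delta_0$, $\nu=\gamma$ and $\psi(y)=(1+t)y^2/2$ with $t>0$, the left side is a positive multiple of $t$, while $\Sub(\psi)=t^2/(2+2t)$.

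\subsection{A guided tour through the proofs}

Each conditional law $\pi_x$ is the image of $\gamma$ under the gradient of a convex function. A transport decomposes as soon as these functions are translates of one another whenever their cells meet. Under \eqref{L}, a Gaussian inequality (Lemma \ref{lem:stab}) shows that a nearly optimal $\psi$ is close, modulo affine functions, to the conjugate of each of these functions. Since a single sequence $(\psi_n)$ approximates all of them, they fit together.

Without \eqref{L} we approximate $(\mu,\nu)$ by the marginals of Bass martingales. Their dual potentials may blow up, at different rates in different regions. The rescaled limits define a convex paving. On its open sets the potentials converge and give Bass martingales. On its lower-dimensional sets we discard the limit and start again, by induction on the dimension.

The counterexample rests on the fact that the conjugate $\psi$ of a Bass potential grows at least like $|y|\sqrt{2\log|y|}$. We force some points at distance of order $r$ to be reached with probability at least $r^{-1-o(1)}$, which makes this lower bound tight at those points. We also force $\psi$ to be nearly affine on a segment passing between them. The two requirements are incompatible.

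\subsection{Literature}

The closest work is \cite{ST24}, which builds on \cite{BBST}. From \cite{ST24} we take the idea of reading a paving off a sequence of convex functions modulo affine functions, the use of summable dual gaps, and the Fatou argument for maximality. Convex pavings for martingale transports originate in \cite{BJ16,GKL19,DMT19,OS17}. For irreducible pairs with second moments, Schachermayer and Siorpaes \cite{SS25} proved convergence of dual optimizing sequences in $\nu$-measure, without a rate. Non-Gaussian reference laws are treated in \cite{AM26} on the line, and in \cite{Erc26} under second moments.

Beiglb\"ock, Hasenbichler and Pammer \cite{BHP26} showed that for $d\geqslant2$ a compactly supported pair can be joined by two different Bass martingales. Hence uniqueness cannot be added to Theorem \ref{thm:main}\,\ref{m1}. We never use that a Bass martingale is optimal, and Theorem \ref{thm:dual}\,\ref{d3} is stated in their form of the relaxed dual problem. They also derive Bass structure by comparing conditional laws two at a time. Their counterexamples, like ours, are governed by a nonintegrable convex function.

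Lemma \ref{lem:stab} is a strong convexity estimate for the Kantorovich functional, in the spirit of \cite{DM21}; see \cite{LM26,Rua26} for Wasserstein stability of potentials with a Gaussian source. Its proof uses the rotation argument of Maurey and Pisier \cite{Pis86}.

\subsection{Definitions and notation}

\begin{itemize}
\item $Z$ is a standard Gaussian vector, independent of the other variables unless a coupling is specified.
\item $f^*$ is the convex conjugate, $\dom f=\{f<\infty\}$, $(f*\gamma)(a)=\E f(a+Z)$, and $\ri$ is the relative interior. For standard facts on convex functions we refer to \cite{Roc70}.
\item $\UU$ is the Polish space of convex $u\colon\Rd\to\R$ with $u(0)=0$, under locally uniform convergence. Spaces of measures carry the weak topology, and $W_1$ is the Wasserstein distance.
\item Relatively open convex sets are identified with their closures. As in \cite{DMT19}, they form a standard Borel space, whose $\sigma$-field is generated by the events $\{C\cap V\neq\varnothing\}$ with $V$ open.
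\item For $p\in\PP(\Rd)$, $C_p$ is the closed convex hull of $\supp p$, and $I_p=\ri C_p$. The map $p\mapsto C_p$ is Borel, and $\bary p\in I_p$ for $p\in\PP_1(\Rd)$.
\end{itemize}

\section{Convex potentials modulo affine functions}

By McCann's theorem \cite{McC95}, every $p\in\PP(\Rd)$ is the law of $\nabla u_p(Z)$ for exactly one $u_p\in\UU$.

\begin{lemma}\label{lem:pot}
\
\begin{enumerate}[label=(\roman*)]
\item\label{p1} The map $p\mapsto u_p$ is a homeomorphism from $\PP(\Rd)$ onto $\UU$.
\item\label{p2} The closure of $\dom u_p^*$ is $C_p$. If $p\in\PP_1(\Rd)$, then $u_p\in L^1(\gamma)$.
\item\label{p3} If $u\in L^1(\gamma)$ is convex, then $u^*(y)\geqslant(1-o(1))\,|y|\sqrt{2\log|y|}$ as $|y|\to\infty$.
\item\label{p4} Let $v\colon\Rd\to\R$ be convex. If $\nabla v(a+Z)$ and $\nabla v(a'+Z)$ are integrable and have the same mean, they are a.s.\ equal.
\end{enumerate}
\end{lemma}

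\begin{proof}
\ref{p1} Convergence in $\UU$ implies a.e.\ convergence of gradients, hence convergence of the laws. Conversely, let $0\neq\xi\in\partial u(z_0)$. On the unit ball around $z_0+2\xi/|\xi|$, monotonicity gives $3|\nabla u(z)|\geqslant\ip{\xi}{z-z_0}\geqslant|\xi|$. So the potentials of a tight family are locally uniformly Lipschitz. The Arzel\`a--Ascoli theorem and uniqueness of $u_p$ finish the proof.

\ref{p2} The gradient of $u_p$ takes values in $\dom u_p^*$, which gives one inclusion. It also lies in $C_p$ almost everywhere. Integrating along almost every segment and using continuity, we get $u_p(z)\leqslant\sup_{y\in C_p}\ip yz$. Thus $u_p^*=+\infty$ off $C_p$. Integrability follows from the Gaussian Poincar\'e inequality in $L^1$ \cite{Pis86}: $\E|u(Z)-u(Z')|\leqslant2\,\E|\nabla u(Z)|$ for locally Lipschitz $u$ and an independent copy $Z'$ of $Z$.

\ref{p3} Choose $t$ so that the half-space $\{z:\ip yz\geqslant t|y|\}$ has Gaussian measure $1/|y|$. Then $t\sim\sqrt{2\log|y|}$. Averaging $u^*(y)\geqslant\ip yz-u(z)$ over this half-space gives $u^*(y)\geqslant t|y|-|y|\,\|u\|_{L^1(\gamma)}$.

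\ref{p4} The nonnegative variable $\ip{\nabla v(a+Z)-\nabla v(a'+Z)}{a-a'}$ has mean zero, so it vanishes. Hence $v$ is a.s.\ affine between $a+Z$ and $a'+Z$. Then $\nabla v(a+Z)$ is a subgradient at $a'+Z$, where $v$ is a.s.\ differentiable.
\end{proof}

By \ref{p4}, a Bass coupling with potential $v$ satisfies
\begin{equation}\label{bassker}
\pi_x=\Law\big(\nabla v(a_x+Z)\big)\quad\text{for some }a_x\in\Rd,\qquad\text{and so}\quad\pi_x\sim\nu,
\end{equation}
for $\mu$-a.e.\ $x$.

We call a proper lower semicontinuous convex function $f$ \emph{normalized} if $\E f^*(Z)=0$. Such an $f$ is nonnegative, by Fenchel's inequality. For $p\in\PP_1(\Rd)$ we define the normalized function
\[
\theta_p=u_p^*+\E u_p(Z).
\]
It is jointly Borel in $p$ and its argument, by \ref{p1}.

\begin{definition}
Two laws $p,p'\in\PP_1(\Rd)$ are \emph{compatible} if $I_p\cap I_{p'}=\varnothing$ or $\theta_{p'}=\theta_p+\aff$. The second alternative is equivalent to $u_{p'}=u_p(a+\cdot)-u_p(a)$ for some $a\in\Rd$.
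\end{definition}

\begin{lemma}\label{lem:dec}
Let $\pi\in\MT(\mu,\nu)$. If the laws $\pi_x$ are pairwise compatible for $x$ in a Borel set $G$ of full $\mu$-measure, then $\pi$ decomposes into Bass martingales.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pot}\,\ref{p2}, cells of points of $G$ which meet are equal. For $\kappa$-a.e.\ $I$, the measure $\mu^I$ is carried by $G_I=\{x\in G:I(x)=I\}$. Fix $x_0\in G_I$ and put $v=\theta_{\pi_{x_0}}^*$. For $x\in G_I$ we have $\theta_{\pi_x}=\theta_{\pi_{x_0}}-\ip{a(x)}{\cdot}+b(x)$ with a unique $a(x)$ parallel to $I$. The map $a$ is Borel, being determined by the values of $\theta_{\pi_x}$ at finitely many points of $I$. Thus $\pi_x=\Law(\nabla v(a(x)+Z))$. If $X\sim\mu^I$, the Bass martingale with potential $v$ and $B_0=a(X)$ has $M_0=X$ and $\Law(M_0,M_1)=\pi^I$.
\end{proof}

Distinguishing whether $|z|\leqslant3\sqrt{\log(2+|y|)}$ or not, we find a constant $c$ with
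\begin{equation}\label{young}
|y||z|\leqslant c\,\big(|y|\sqrt{\log(2+|y|)}+e^{|z|^2/4}\big).
\end{equation}
So if $p$ satisfies \eqref{L}, Fenchel's inequality and its equality case give
\begin{equation}\label{mcov}
\MCov(p,\gamma)=\E\ip{\nabla u_p(Z)}{Z}=\int\theta_p\,dp\in[0,\infty).
\end{equation}

\begin{lemma}\label{lem:stab}
Let $p$ satisfy \eqref{L} and let $f\in L^1(p)$ be normalized. Put $m=\MCov(p,\gamma)$ and $s=\int f\,dp-m$. Then $s\geqslant0$ and
\[
\|f^*-\theta_p^*\|_{L^1(\gamma)}\leqslant5\sqrt{ms}+2s,\qquad
\|f-\theta_p\|_{L^1(p)}\leqslant5\sqrt{ms}+3s.
\]
\end{lemma}

\begin{proof}
Write $u=\theta_p^*$, $T=\nabla u$, $h=f^*-u$ and
\[
e(z)=f(Tz)+f^*(z)-\ip{Tz}{z}\geqslant0.
\]
Then $\E h(Z)=0$, $\E e(Z)=s$, and
\begin{equation}\label{eh}
(f-\theta_p)(Tz)=e(z)-h(z)\qquad\text{for a.e.\ }z.
\end{equation}
From $f^*(z')\geqslant\ip{Tz}{z'}-f(Tz)$ we obtain
\[
h(z)-h(z')\leqslant e(z)+\big[u(z')-u(z)-\ip{Tz}{z'-z}\big],
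\]
and the right side is nonnegative. Let $Z'$ be an independent copy of $Z$ and $Z_t=Z\cos t+Z'\sin t$. At $(z,z')=(Z,Z_t)$ the right side has mean $s+(1-\cos t)\,m$. Since $(Z,Z_t)$ is exchangeable,
\[
\E|h(Z)-h(Z_t)|=2\,\E\big(h(Z)-h(Z_t)\big)^+\leqslant2s+t^2m.
\]
Divide the quarter turn from $Z$ to $Z'$ into $N$ equal angles $t$, so that $t^2\leqslant3/N^2$. Each pair $(Z_{jt},Z_{(j+1)t})$ has the law of $(Z,Z_t)$. Therefore
\[
\E|h(Z)|\leqslant\E|h(Z)-h(Z')|\leqslant2Ns+3m/N.
\]
Take $N=\max(1,\lceil\sqrt{m/s}\,\rceil)$, or let $N\to\infty$ if $s=0$. This gives the first estimate, and \eqref{eh} gives the second.
\end{proof}

We say that a sequence $(f_n)$ \emph{approximates} $p$ if $p$ satisfies \eqref{L}, the $f_n$ are normalized, and $\sum_n(\int f_n\,dp-\MCov(p,\gamma))<\infty$.

\begin{lemma}\label{lem:conv}
Let $(f_n)$ approximate $p$.
\begin{enumerate}[label=(\roman*)]
\item\label{c1} We have $\liminf f_n\geqslant\theta_p$ everywhere. Moreover $f_n\to\theta_p$ on $I_p$, on $\Rd\setminus C_p$, and $p$-almost surely.
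\item\label{c2} If $k_n$ are affine and $(f_n-k_n)$ approximates $p'$, then $p$ and $p'$ are compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{c1} The convex functions $f_n^*$ converge to $u=\theta_p^*$ in $L^1(\gamma)$. They therefore converge locally uniformly, as one sees by applying \cite[Theorem 10.8]{Roc70} to a.e.\ convergent subsequences. Fenchel's inequality gives $\liminf f_n\geqslant\theta_p$, which settles the points outside $C_p$. In the notation of the last proof, $\sum_n\E e_n(Z)<\infty$. So \eqref{eh} yields $f_n\to\theta_p$ $p$-a.s.

The function $\bar f=\limsup f_n$ is convex, dominates $\theta_p$, and agrees with it at $\nabla u(z)$ for a.e.\ $z$. Hence $\bar f^*\leqslant u$, with equality almost everywhere and thus everywhere. So $\theta_p$ is the lower semicontinuous hull of $\bar f$, and the two agree on $\ri\dom\theta_p=I_p$.

\ref{c2} Suppose that $y_0\in I_p\cap I_{p'}$. Then $k_n(y_0)$ converges. Since $k_n\leqslant f_n$, the sequence $(k_n)$ is bounded above at each point of $I_p$. As $y_0$ is a relative interior point, $(k_n)$ is bounded at each point of the affine hull of $I_p$. By \ref{c1}, $\theta_{p'}\leqslant\liminf(f_n-k_n)<\infty$ on $I_p$, so $C_p\subseteq C_{p'}$. By symmetry $I_p=I_{p'}$. On this set $\theta_p-\theta_{p'}=\lim k_n$ is affine. A lower semicontinuous convex function is determined by its restriction to the relative interior of its domain, so $\theta_{p'}=\theta_p+\aff$ on $\Rd$.
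\end{proof}

\section{The primal and the dual problem}

For a proper lower semicontinuous convex $\psi$ and $a\in\dom(\psi^**\gamma)$, the function
\[
\psi^a=\psi-\ip a\cdot+(\psi^**\gamma)(a)
\]
is normalized. If there is no such $a$, then $\varphi_\psi=-\infty$ and $\DD(\psi)=+\infty$. Otherwise $\varphi_\psi$ lies between an affine function and $\psi$, so it is $\mu$-integrable when $\psi$ is admissible. By the definition of $\varphi_\psi$,
\begin{equation}\label{gap}
\int\psi\,dp-\varphi_\psi(x)=\inf_a\int\psi^a\,dp\geqslant\MCov(p,\gamma)
\end{equation}
for every $p$ with barycenter $x$ which satisfies \eqref{L}. The next result extends the duality of \cite{BBST}.

\begin{proposition}\label{prop:dual}
Condition \eqref{L} holds if and only if $D(\mu,\nu)<\infty$. In that case \eqref{primal} is attained and $P(\mu,\nu)=D(\mu,\nu)$.
\end{proposition}

\begin{proof}
If $\DD(\psi)<\infty$, some $\psi^a$ is normalized and $\nu$-integrable. Then Lemma \ref{lem:pot}\,\ref{p3} gives \eqref{L}.

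Now assume \eqref{L}. Integrating \eqref{gap} gives $P\leqslant D$. Let $\mathcal Q$ be the compact convex set of laws of triples $(X,Y,Z)$ with $(X,Z)\sim\mu\otimes\gamma$ and $Y\sim\nu$. For bounded continuous $a\colon\Rd\to\Rd$ put
\[
F(Q,a)=\E_Q\big[\ip YZ+\ip{a(X)}{Y-X}\big].
\]
This is affine in each variable. It is finite and continuous in $Q$, since \eqref{young} gives uniform integrability. The infimum over $a$ equals $\E_Q\ip YZ$ if $\E_Q[Y|X]=X$, and $-\infty$ otherwise. If $\Law(X,Y)=\pi$, then $\E_Q\ip YZ\leqslant\int\MCov(\pi_x,\gamma)\,\mu(dx)$, with equality for $Y=\nabla u_{\pi_X}(Z)$. Hence $P=\max_Q\inf_aF(Q,a)$ is finite and attained. By the minimax theorem,
\[
P=\inf_a\max_QF(Q,a)=\inf_a\Big(\MCov\big(\nu,\Law(a(X)+Z)\big)-\E\ip{a(X)}{X}\Big).
\]
Kantorovich duality \cite[Theorem 5.10]{Vil09}, applicable by \eqref{young}, says that the last maximal covariance is the infimum of $\int\psi\,d\nu+\E\psi^*(a(X)+Z)$ over admissible $\psi$. Since $(\psi^**\gamma)(a(x))-\ip{a(x)}x\geqslant-\varphi_\psi(x)$, we conclude that $P\geqslant D$.
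\end{proof}

\section{The paving induced by a sequence of convex functions}\label{sec:pav}

In this section $v_n$ and $\psi_n=v_n^*$ are finite convex functions on $\Rd$, not necessarily related to an optimization problem. We call $u\in\UU$ a \emph{limit potential} if $v_n(a_n+\cdot)-v_n(a_n)\to u$ for some points $a_n$.

Let $B$ range over the open balls with rational center and radius. Choose an affine function $\ell_n^B$ supporting $\psi_n$ at the center of $B$, and set
\[
\lambda_n^B=1+\max_{\overline B}\,(\psi_n-\ell_n^B),\qquad
\chi_n^B=(\psi_n-\ell_n^B)/\lambda_n^B\geqslant0.
\]
We collect countably many numbers in
\begin{equation}\label{data}
\tau_n=\big(\lambda_n^B,\ \lambda_n^B/\lambda_n^{B'},\ \chi_n^B(q)\big)_{B,\,B',\,q\in\mathbb Q^d}\in[0,\infty]^{\mathbb N}
\end{equation}
and \emph{assume that $\tau_n$ converges} in this compact space. The following objects depend only on the limit.

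Let $D_B$ be the interior of the convex hull of $\{q\in\mathbb Q^d:\lim\chi_n^B(q)<\infty\}$. On $D_B$ the functions $\chi_n^B$ converge locally uniformly to a finite convex function $\chi_B$. The set $D_B$ contains every open set on which a subsequence of $(\chi^B_n)$ is bounded; in particular it contains $B$. Call $B$ \emph{steep} if $\lambda^B=\lim\lambda_n^B$ is infinite. We record two facts.
\begin{enumerate}[label=(\alph*)]
\item\label{fa} If $B$ is steep and $\overline B\subseteq D_B$, then $\chi_B$ is not affine on $B$. Indeed, it is nonnegative, vanishes at the center, and has maximum $1$ on $\overline B$.
\item\label{fb} If $D_B\cap D_{B'}\neq\varnothing$ and $t=\lim\lambda_n^B/\lambda_n^{B'}<\infty$, then $D_B\subseteq D_{B'}$ and $\chi_{B'}-t\chi_B$ is affine on $D_B$. Indeed, the affine functions $\chi_n^{B'}-(\lambda_n^B/\lambda_n^{B'})\chi_n^B$ converge on an open set, hence everywhere.
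\end{enumerate}

\begin{definition}
A nonempty relatively open convex set $J$ is \emph{flat} if, for each $B$ with $J\cap D_B\neq\varnothing$, we have $J\subseteq D_B$ and, if $B$ is steep, $\chi_B$ is affine on $J$.
\end{definition}

\begin{proposition}\label{prop:pav}
\
\begin{enumerate}[label=(\roman*)]
\item\label{v1} Each $x\in\Rd$ lies in a largest flat set $J(x)$, and these sets partition $\Rd$.
\item\label{v2} If $u$ is a limit potential, then $\ri\dom u^*$ is flat.
\item\label{v3} If $J(x)$ is open in $\Rd$, then the conjugates of all limit potentials $u$ with $\ri\dom u^*\subseteq J(x)$ agree up to affine functions.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{v1} We use the following observation. If a convex function on an open convex set is affine on several relatively open convex sets with a common point, then it is affine on their convex hull. Indeed, on each of them it coincides with any given supporting affine function at that point.

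Singletons are flat. Let $K$ be the convex hull of all flat sets containing $x$, and put $J(x)=\ri K$. Every segment in $K$ ending at $x$ can be prolonged beyond $x$ within $K$, so $x\in J(x)$. It follows that $J(x)$ contains every flat set through $x$. If $x\in D_B$, then $K\subseteq D_B$, and for steep $B$ the observation shows that $\chi_B$ is affine on $K$.

To prove that $J(x)$ is flat, it remains to show that $x\in D_B$ whenever there is a point $x'\in J(x)\cap D_B$. The segment from $x'$ to $x$ can be prolonged in $J(x)$, so $x$ is interior to $K'=\conv(D_B\cup J(x))$. Choose $B'\ni x$ with $\overline{B'}\subseteq K'$. By the previous paragraph $J(x)\subseteq D_{B'}$, so $x'\in D_B\cap D_{B'}$. Suppose that $\lambda_n^B/\lambda_n^{B'}\to0$. Then $B'$ is steep, so $\chi_{B'}$ is affine on $J(x)$. By \ref{fb} it is defined and affine on $D_B$ too. By the observation it is affine on $K'$, contrary to \ref{fa}. Hence $\lim\lambda_n^{B'}/\lambda_n^B<\infty$, and \ref{fb} gives $x\in D_{B'}\subseteq D_B$.

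If $y\in J(x)$, then $J(y)\supseteq J(x)\ni x$, so $J(y)=J(x)$. Thus we have a partition.

\ref{v2} Put $f_n=\psi_n-\ip{a_n}\cdot+v_n(a_n)\geqslant0$, so that $f_n^*\to u$ locally uniformly. By Wijsman's theorem \cite[Theorem 11.34]{RW98}, $f_n$ epi-converges to $u^*$. This means that $\liminf f_n(y_n)\geqslant u^*(y)$ whenever $y_n\to y$, and that each $y$ has a \emph{recovery sequence} $y_n\to y$ with $f_n(y_n)\to u^*(y)$.

Let $J=\ri\dom u^*$ and $y_0\in J\cap D_B$. The affine functions $k_n=\chi_n^B-f_n/\lambda_n^B$ are uniformly bounded above near $y_0$, and bounded below along a recovery sequence for $y_0$. So a subsequence converges to an affine function $k$.

Given $y\in J$, choose $y'\in J$ with $y=(1-t)y_0+ty'$ and $0\leqslant t<1$, and a recovery sequence $y_n'$ for $y'$. Along the subsequence, $\chi_n^B(y_n')$ is bounded. As $\chi_n^B$ is bounded near $y_0$, convexity bounds it on a fixed neighborhood of $y$. Therefore $J\subseteq D_B$. Passing to the limit along recovery sequences gives
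\begin{equation}\label{profile}
\chi_B=k+u^*/\lambda^B\qquad\text{on }J.
\end{equation}
For steep $B$ this says that $\chi_B=k$ on $J$. So $J$ is flat.

\ref{v3} Choose $B$ with $\overline B\subseteq J(x)$. Then $J(x)\subseteq D_B$, and $B$ is not steep, by \ref{fa}. Let $u$ be as in the statement. In the notation above, $f_n=\lambda_n^B(\chi_n^B-k_n)$ has a finite limit on $D_B$ along the subsequence. Hence $u^*$ is finite on $D_B$, and $\ri\dom u^*=D_B$. By \eqref{profile}, $u^*=\lambda^B\chi_B+\aff$ on this set, which determines $u^*$.
\end{proof}

\section{The proofs of Theorems \ref{thm:irr}, \ref{thm:main} and \ref{thm:dual}}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\ref{m2} and Theorem \ref{thm:dual}]
By Proposition \ref{prop:dual}, $P=D<\infty$ and there is an optimizer $\pi$. Write $\theta_x=\theta_{\pi_x}$ and $m(x)=\MCov(\pi_x,\gamma)$. For admissible $\psi$ put
\[
s_\psi(x)=\int\psi\,d\pi_x-\varphi_\psi(x)-m(x)\geqslant0,\qquad\text{so that}\quad\int s_\psi\,d\mu=\Sub(\psi).
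\]
Fix any admissible $\psi_n$ with $\sum_n\Sub(\psi_n)<\infty$. Let $G$ be the set of $x$ such that $\pi_x$ has barycenter $x$ and satisfies \eqref{L}, and $\sum_ns_{\psi_n}(x)<\infty$. Then $\mu(G)=1$. For $x\in G$ choose $a_n$ attaining the infimum in \eqref{gap}, for $\psi_n$ and $p=\pi_x$, up to $2^{-n}$. Then $f_n^x=\psi_n^{a_n}$ approximates $\pi_x$.

\emph{Decomposition and uniqueness.} By Lemma \ref{lem:conv}\,\ref{c2}, the laws $\pi_x$, $x\in G$, are pairwise compatible. By Lemma \ref{lem:dec}, $\pi$ decomposes, with $\psi^{I(x)}=\theta_x+\aff$. If $\pi'$ is another optimizer, the same argument shows that $\pi_x$ and $\pi'_x$ are compatible for a.e.\ $x$. Both cells contain $x$, so the potentials are translates of each other. Lemma \ref{lem:pot}\,\ref{p4} gives $\pi_x=\pi_x'$.

\emph{Maximality.} Let $\pi'\in\MT(\mu,\nu)$. By Lemma \ref{lem:conv}\,\ref{c1} and Fatou's lemma, for a.e.\ $x$,
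\[
\int\theta_x\,d\pi'_x\leqslant\liminf_n\int f_n^x\,d\pi'_x=\liminf_n\Big(\int\psi_n\,d\pi'_x-\varphi_{\psi_n}(x)\Big).
\]
The expressions in parentheses are nonnegative, so a second application gives
\begin{equation}\label{fatou}
\iint\theta_x\,d\pi'_x\,\mu(dx)\leqslant\liminf_n\DD(\psi_n)=P(\mu,\nu)<\infty.
\end{equation}
Since $\theta_x=+\infty$ off $C(x)$, we get $\pi'_x(C(x))=1$ for a.e.\ $x$.

\emph{The rate.} Apply Lemma \ref{lem:stab} to $\psi^a$ and take the infimum over $a$, using \eqref{gap}. This bounds the integrand in \eqref{rate} by $5\sqrt{m(x)s_\psi(x)}+3s_\psi(x)$. The Cauchy--Schwarz inequality gives \eqref{rate}.

\emph{The cells.} For $\kappa$-a.e.\ $I$, the measure $\nu^I$ satisfies \eqref{L} and integrates all $\psi_n$, and $\sum_n\int s_{\psi_n}\,d\mu^I<\infty$. Thus the dual values of $\psi_n$ for $(\mu^I,\nu^I)$ converge to $\int m\,d\mu^I$. By weak duality $\pi^I$ is optimal and $(\psi_n)$ is optimizing. Choose $x\in G$ with $I(x)=I$ and normalize $\psi^I=\theta_x$. As $\pi_x\sim\nu^I$, Lemma \ref{lem:conv}\,\ref{c1} for $(f_n^x)$, together with \eqref{mcov}, gives the rest of Theorem \ref{thm:dual}\,\ref{d2}.

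Finally, \eqref{mcov} shows that for $\psi=\theta_x$ and $p=\pi_x$ the infimum in \eqref{gap} is attained at $a=0$. So $\varphi_{\theta_x}(x)=0$. Since $\varphi_{\psi+\aff}=\varphi_\psi+\aff$, the integrand in Theorem \ref{thm:dual}\,\ref{d3} equals $\int\theta_x\,d\pi'_x$. The claim follows from \eqref{fatou} for the pair $(\mu^I,\nu^I)$, where equality holds for $\pi'=\pi^I$.
\end{proof}

\begin{remark}
For finite $\psi_n$, the cell of $x$ is defined in \cite{ST24} as the relative interior of the set $E$ of points at which all functions $g=\psi_n+\aff\geqslant0$ with $n\geqslant 1$ and $g(x)\leqslant1$ are uniformly bounded. For $x\in G$ this is $I(x)$. Indeed, the affine functions $g-f_n^x$ are at least $-f_n^x$, and at most $1$ at $x$, so $I(x)\subseteq E$. Next choose $g_n=\psi_n+\aff\geqslant0$ with $g_n(x)=0$. For small $\varepsilon>0$ the functions $\varepsilon f_n^x+(1-\varepsilon)g_n$ are of the above kind, and they diverge off $C(x)$. So $E\subseteq C(x)$.
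\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:irr} and Theorem \ref{thm:main}\,\ref{m3}]
Let $(\mu,\nu)$ be irreducible and $\pi$ maximal. If $V$ is open and $\nu(V)>0$, then no martingale transport charges $\{x:C(x)\cap V=\varnothing\}\times V$. So $C(x)$ meets $V$ for a.e.\ $x$. Letting $V$ run through a countable base, we get $C(x)=C_\nu$ almost surely. Hence, for an irreducible pair, a maximal transport which decomposes is a Bass coupling.

Together with Theorem \ref{thm:main}\,\ref{m2}, this shows in every dimension that an irreducible pair satisfying \eqref{L} is joined by a Bass martingale. This is the implication (2)$\Rightarrow$(1). The converse and Theorem \ref{thm:main}\,\ref{m3} follow from Proposition \ref{prop:ex} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\ref{m1}]
We prove the following statement by induction on $d$. By Lemma \ref{lem:dec}, the theorem follows from the case in which $\Omega$ is a single point.

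\smallskip
\emph{Let $\Omega$ be a standard Borel probability space and $(\mu^\omega,\nu^\omega)_{\omega\in\Omega}$ a Borel family of pairs in convex order in $\PP_1(\Rd)$. Then there are a Borel kernel $(\pi_x^\omega)$ and a Borel set $G\subseteq\Omega\times\Rd$ such that, for a.e.\ $\omega$, the kernel defines an element of $\MT(\mu^\omega,\nu^\omega)$, the section $G_\omega$ has full $\mu^\omega$-measure, and the laws $\pi_x^\omega$, $x\in G_\omega$, have barycenter $x$ and are pairwise compatible.}
\smallskip

For $d=0$ there is nothing to prove. Let $d\geqslant1$.

\emph{Step 1: approximation.} Given a one-step martingale $(X,Y)$, put $Y_n=Y\mathbf 1_{\{|Y|\leqslant n\}}$. The laws of $\E[Y_n|X]$ and $Y_n+Z/n$ form an irreducible pair satisfying \eqref{L}, so they are joined by a Bass martingale. By separability there is a countable list of Bass martingales, with terminal laws of full support, whose marginals are $W_1$-dense among the pairs in convex order. For each member of the list the potential $v$ has a finite conjugate, by Lemma \ref{lem:pot}\,\ref{p2}. We attach to this member its data \eqref{data} and the law $\Lambda\in\PP(\UU)$ of $v(B_0+\cdot)-v(B_0)$.

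For each $\omega$ and $n$, take the first member whose marginals $\mu_n^\omega,\nu_n^\omega$ are within $1/n$ of $\mu^\omega,\nu^\omega$. This defines Borel maps $\omega\mapsto(\Lambda_n^\omega,\tau_n^\omega)$. Identify $\UU$ with $\PP(\Rd)$ by Lemma \ref{lem:pot}\,\ref{p1}. The mean measures $\nu_n^\omega$ of the $\Lambda_n^\omega$ are tight, so $(\Lambda_n^\omega)_n$ is tight. Hence the sequence $(\Lambda_n^\omega,\tau_n^\omega)_n$ is relatively compact. The distance from a given point to its set of cluster points is the lower limit of the distances to its terms, and so is Borel in $\omega$. The Kuratowski--Ryll-Nardzewski theorem gives a Borel choice $(\Lambda^\omega,\tau^\omega)$ of cluster point.

For fixed $\omega$, pass to a subsequence converging to this point, and let $J^\omega(\cdot)$ be the paving of Section \ref{sec:pav}. By weak convergence, every element of $\supp\Lambda^\omega$ is a limit potential for this subsequence.

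\emph{Step 2: the limit respects the paving.} Given $\omega$, let $U\sim\Lambda^\omega$, $Y=\nabla U(Z)$ and $X=\int\nabla U\,d\gamma$. Mean measures converge, so $Y\sim\nu^\omega$ and $X$ is well defined. To see that $X\sim\mu^\omega$, let $\zeta$ be a continuous compactly supported cutoff with values in $[0,1]$, equal to $1$ for $|y|\leqslant R$. The map $p\mapsto\int y\zeta(y)\,p(dy)$ is continuous. Its distance from $\bary$ in $L^1(\Lambda_n^\omega)$ is at most $\int_{|y|>R}|y|\,d\nu_n^\omega$, which is small uniformly in $n$ for large $R$. The same holds for $\Lambda^\omega$. Hence the laws $\mu_n^\omega$ of the barycenters converge to the law of $X$.

By Proposition \ref{prop:pav}\,\ref{v2}, almost surely
\begin{equation}\label{incl}
X\in\ri\dom U^*\subseteq J^\omega(X),\qquad Y\in\overline{J^\omega(X)}.
\end{equation}

\emph{Step 3: conditioning on the paving.} The set $\{(\omega,y):y\in D_B^\omega\}$ and the function $\chi_B^\omega(y)$ on it are Borel. We have $x'\in J^\omega(x)$ if and only if $\{x+t(x'-x):-\varepsilon<t<1+\varepsilon\}$ is flat for some rational $\varepsilon>0$. Flatness of this set can be tested at rational $t$. So the relation $x'\in J^\omega(x)$ is Borel in $(\omega,x,x')$. By projection, $(\omega,x)\mapsto J^\omega(x)$ is universally measurable. We restrict it to a Borel set of full measure for the law of $(\omega,X)$ on which it is Borel.

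Now condition on $\omega'=(\omega,J)$, where $J=J^\omega(X)$. Since $\omega'$ is a function of $(\omega,X)$, the conditional laws $\mu^{\omega'}$ of $X$ and $\nu^{\omega'}$ of $Y$ are a.s.\ in $\PP_1(\Rd)$ and in convex order. By \eqref{incl} they are carried by $J$ and $\overline J$, respectively.

\emph{Step 4: the kernel.} Suppose that $J$ is open. By Proposition \ref{prop:pav}\,\ref{v3}, the integrable laws in $\supp\Lambda^\omega$ with barycenter in $J$ are pairwise compatible. By Lemma \ref{lem:pot}\,\ref{p4} they are determined by their barycenters. We let $\pi_x^\omega$ be the conditional law of $Y$ given $\omega$ and $X=x$. We keep those $(\omega,x)$ for which this law has barycenter $x$ and lies in $\supp\Lambda^\omega$. This is a Borel condition, and it holds almost surely because $U$ is determined by $(\omega,X)$ in this case.

If $J$ is not open, choose, in a Borel way, an isometric embedding $y\mapsto Oy+c$ of $\R^{d-1}$ whose image contains $J$. Such an embedding preserves compatibility, since it turns $u_p$ into $u_p(O^{\top}\cdot)+\ip c\cdot$. The induction hypothesis, with parameter $\omega'$, provides kernels from $\mu^{\omega'}$ to $\nu^{\omega'}$ which are compatible on a Borel set of full measure. We use these for $x\in J$.

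The resulting kernel is Borel and transports $\mu^\omega$ to $\nu^\omega$. Outside a Borel null set, which we discard, $\pi_x^\omega$ is carried by $\overline{J^\omega(x)}$ and has its barycenter in $J^\omega(x)$. Its cell is then contained in $J^\omega(x)$, by \cite[Corollary 6.5.2]{Roc70}. So laws belonging to different sets $J$ have disjoint cells and are compatible as well.
\end{proof}

\section{The counterexample}

\begin{proposition}\label{prop:ex}
Let $d\geqslant2$ and let $\Phi\geqslant0$ be nondecreasing with $\liminf_{r\to\infty}\Phi(r)/(r\sqrt{\log r})=0$. There is an irreducible pair $\mu\lc\nu$ in $\PP_1(\Rd)$ with $\int\Phi(|y|)\,\nu(dy)<\infty$ which is not joined by a Bass martingale.
\end{proposition}

\begin{proof}
It suffices to treat $d=2$. Indeed, a Bass potential for marginals on $\R^2\times\{0\}$ has its gradient in this plane, so it depends on the first two coordinates only. We construct finite measures of equal mass. Normalizing them does not change the conditional laws of their transports.

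\emph{Step 1: a configuration of six points.} Let $g(\eta)=(7\eta_1+25\eta_2-77)/15$. We use the following points, divided into three types.
\[
\begin{array}{c|cc|cc|cc}
 &b_1&b_2&b_3&b_4&b_5&b_6\\ \hline
\text{point}&(3,4)&(6,-8)&(-6,8)&(-6,-8)&(-1,4)&(15,8)\\
\text{type}&+&+&-&-&0&0\\
g&44/15&<0&27/5&<0&16/15&76/5
\end{array}
\]
To the types $+,-,0$ we attach the functions $\eta_1,-\eta_1,g$. At each $b_i$ the function of its own type exceeds the other two by at least $1/15$. At $b_2,b_3,b_4,b_6$ it is at least $6$. The hull $H=\conv\{b_1,\dots,b_6\}$ contains $[-6,6]\times[-8,8]$ and lies in $\{|\eta_2|\leqslant8,\ |\eta|\leqslant17\}$. The contradiction will come from
\begin{equation}\label{geom}
b_0:=\tfrac67b_5+\tfrac17b_6=\tfrac{11}{14}b_1+\tfrac5{28}b_3,\qquad
\tfrac67|b_5|+\tfrac17|b_6|>\tfrac{41}7>\tfrac{40}7=\tfrac{11}{14}|b_1|+\tfrac5{28}|b_3|.
\end{equation}

\emph{Step 2: scales and blocks.} For radii $r_n$ put
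\[
R_n=\sqrt{2\log r_n},\qquad K_n=R_n/n!,\qquad c_n=K_nr_n,\qquad k_n=K_{n+1}/K_n.
\]
The assumption on $\Phi$ lets us choose the $r_n$ successively so that
\[
K_1\geqslant1,\qquad k_n\geqslant n+1,\qquad\Phi(17r_n)\leqslant2^{-n}c_n.
\]
Then $r_n/r_{n+1}\to0$ and $\log c_n\sim\log r_n$. Let $O(\eta_1,\eta_2)=(-\eta_2,\eta_1)$, $T_n=r_nO^n$ and $H_n=T_nH$. Define affine functions by
\[
\ell_n^0(T_n\eta)=c_n\,g(\eta),\qquad
\ell_{n+1}^\pm(T_n\eta)=c_n\big(k_n(\pm\eta_2-8)+\tfrac{35}6\big).
\]
A change of coordinates shows that
\[
\ell_n^\pm(T_n\eta)=c_n\big(\pm\eta_1+o(1)\big),
\]
where the error does not depend on $\eta$. All three functions of index $n$ are $2K_n$-Lipschitz.

Let $z_{n+1}^\pm$ be the point of the line $T_n\{\eta_1=-17/3\}$ at which $\ell_{n+1}^\pm=\ell_n^-$. Thus
\[
T_n^{-1}z_{n+1}^\pm=\Big(-\tfrac{17}3,\ \pm\big(8-\tfrac{1/6+o(1)}{k_n}\big)\Big).
\]
The three \emph{blocks} of index $n$ are the measures
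\begin{align*}
\sigma_n^+&=\tfrac{144}{c_{n-1}}\,\delta_{z_n^+}+\tfrac1{c_n}\big(2\delta_{T_nb_1}+\delta_{T_nb_2}\big),\\
\sigma_n^-&=\tfrac{144}{c_{n-1}}\,\delta_{z_n^-}+\tfrac1{c_n}\big(\delta_{T_nb_3}+\delta_{T_nb_4}\big),\\
\sigma_n^0&=\tfrac1{c_n}\big(6\delta_{T_nb_5}+\delta_{T_nb_6}\big).
\end{align*}
Denote their barycenters by $x_n^+,x_n^-,x_n^0$. For a block $\sigma$ we also write $x_\sigma$ and $\ell_\sigma$ for its barycenter and its affine function. We have $x_n^0=T_nb_0$. Since $2b_1+b_2=(12,0)=-(b_3+b_4)$,
\[
T_n^{-1}x_{n+1}^\pm=\Big(-\tfrac{17}3+o(1),\ \pm\big(8-\tfrac{1/12+o(1)}{k_n}\big)\Big).
\]
So for large indices the barycenters are distinct, and
\begin{equation}\label{disc}
\text{the closed disc of radius $r_n/(13k_n)$ around $x_{n+1}^\pm$ lies in $H_n$.}
\end{equation}

We keep only the blocks of index $n\geqslant n_0$. For large $n_0$, we claim that any two different blocks $\sigma,\sigma'$ satisfy
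\begin{equation}\label{dominate}
\ell_\sigma\geqslant\max(0,\ell_{\sigma'})\ \text{ on }\supp\sigma,\qquad
\ell_\sigma\geqslant\ell_{\sigma'}+c_n/20\ \text{ at the atoms $T_nb_i$ of }\sigma.
\end{equation}
To check this, evaluate all functions on $H_n$, divide by $c_n$, and let $n\to\infty$. The functions of index less than $n$ tend to $0$ uniformly, since $K_{n-1}/K_n\to0$. The functions $\ell_j^0$ and $\ell_{j+1}^\pm$ with $j>n$ are negative, since $T_j^{-1}H_n$ shrinks to the origin uniformly in $j>n$. The functions $\ell_{n+1}^\pm$ are at most $35/6<6$, and tend to $-\infty$ at $T_nb_1$ and $T_nb_5$. With Step 1, this proves \eqref{dominate} at the points $T_nb_i$. At $z_{n+1}^\pm\in H_n$, the common value of $\ell_{n+1}^\pm$ and $\ell_n^-$ tends to $17/3$. There $\ell_n^0$ is at most $g(-17/3,8)=50/9<17/3$, while $\ell_n^+$ and $\ell_{n+1}^\mp$ are negative. This proves the claim.

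\emph{Step 3: the marginals.} Let $\chi_N$ be the maximum of $0$ and the $\ell_\sigma$ of index at most $N$, and let $\chi=\sup_N\chi_N$. On each $H_n$ only finitely many $\ell_\sigma$ take positive values, so $\chi$ is finite. Put
\[
W(y)=1+|y|+\Phi(|y|)+\chi(y).
\]
The countable set $\mathcal Y$ of all atoms of blocks has convex hull $\R^2$. Fix a probability measure on $\mathcal Y$ which charges every point and integrates $W$. Averaging it with a suitable finitely supported one, we obtain for each block a probability measure $\rho_\sigma$ with the same properties and barycenter $x_\sigma$. Choose $0<\varepsilon_\sigma\leqslant\sigma(\R^2)$ with $\sum_\sigma\varepsilon_\sigma\int W\,d\rho_\sigma\leqslant1/40$. Let $\mu$ and $\nu$ be the marginals of
\[
\hat\pi=\sum_\sigma\delta_{x_\sigma}\otimes(\sigma+\varepsilon_\sigma\rho_\sigma).
\]
The atoms $T_nb_i$ and $z_{n+1}^\pm$ lie in $H_n$ and have block mass $O(1/c_n)$. Since $\sum_n(r_n+\Phi(17r_n))/c_n<\infty$, the measure $\nu$ integrates $1+|y|+\Phi(|y|)$. Moreover $\hat\pi$ is a martingale transport equivalent to $\mu\otimes\nu$. So $(\mu,\nu)$ is irreducible.

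\emph{Step 4: every martingale transport follows the blocks.} By \eqref{dominate}, $\chi_N=\ell_\sigma$ on $\conv\supp\sigma$ if $\sigma$ has index at most $N$. A block of index $n>N$ satisfies $\int|y-x_\sigma|\,d\sigma=O(r_n/c_n)=O(1/K_n)$, and $\chi_N$ is $2K_N$-Lipschitz. Computing with $\hat\pi$, we find
\[
\int\chi_N\,d\nu-\int\chi_N\,d\mu\leqslant\tfrac1{40}+O\Big(\sum_{n>N}K_N/K_n\Big)=\tfrac1{40}+o(1).
\]
Now compute the same difference with an arbitrary $\pi\in\MT(\mu,\nu)$. By Jensen's inequality each $x_\sigma$ contributes a nonnegative amount. If $\sigma$ has index at most $N$, this amount is $\sum_y\pi(x_\sigma,y)\,(\chi_N-\ell_\sigma)(y)$, a sum of nonnegative terms. Let $N\to\infty$ and use \eqref{dominate}. It follows that $T_nb_i$ receives a total mass of at most $\frac1{40}\cdot\frac{20}{c_n}$ from the barycenters of blocks other than its own. As $\nu(\{T_nb_i\})\geqslant1/c_n$, it receives at least $1/(2c_n)$ from its own. We have $\mu(\{x_n^0\})\leqslant14/c_n$ and, for large $n$, $\mu(\{x_n^\pm\})\leqslant1$. Therefore
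\begin{equation}\label{forced}
\pi_{x_n^\pm}(\{T_nb_i\})\geqslant\tfrac1{2c_n}\ \text{ for $b_i$ of type }\pm,\qquad
\pi_{x_n^0}(\{T_nb_i\})\geqslant\tfrac1{28}\ \text{ for }i=5,6.
\end{equation}

\emph{Step 5: no transport is a Bass coupling.} Suppose that $\pi$ satisfies \eqref{bassker}, and put $\psi=v^*$. This function is finite, by Lemma \ref{lem:pot}\,\ref{p2}. After translating $v$ and adding a constant we may assume that $\E v(Z)=0$, so $\psi\geqslant0$. We need two inequalities, for every atom $x$ of $\mu$.

First, $\psi(y)\geqslant\ip{a_x+z}y-v(a_x+z)$ and $v(a_x+z)\leqslant v(z)+\ip{\nabla v(a_x+z)}{a_x}$. Integrating against $\gamma$ gives
\begin{equation}\label{B1}
\ip{a_x}{y-x}\leqslant\psi(y),\qquad y\in\R^2.
\end{equation}
Second, let $\pi_x(\{y\})\geqslant\delta>0$. The closed set $\partial\psi(y)-a_x$ then has Gaussian measure at least $\delta$. Since $\gamma(|z|\geqslant t)=e^{-t^2/2}$ in the plane, it contains a point of norm at most $\sqrt{2\log(1/\delta)}$. Hence
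\begin{equation}\label{B2}
\psi(y)\leqslant\psi(y')+\ip{a_x}{y-y'}+|y-y'|\sqrt{2\log(1/\delta)},\qquad y'\in\R^2.
\end{equation}

Put $f_n(\eta)=\psi(T_n\eta)/(r_nR_n)$ and $m_n=\max_Hf_n=\max_{1\leqslant i\leqslant6}f_n(b_i)$. By \eqref{disc} and \eqref{B1},
\[
|a_{x_{n+1}^\pm}|\leqslant13k_nR_nm_n=\frac{13\,m_n}{n+1}\,R_{n+1}.
\]
Apply \eqref{B2} with $y'=0$, using \eqref{forced} and $\sqrt{2\log(2c_n)}\sim R_n$. This gives
\begin{equation}\label{up1}
f_{n+1}(b_i)\leqslant|b_i|\Big(1+\frac{13\,m_n}{n+1}\Big)+o(1),\qquad i=1,\dots,4.
\end{equation}
Next apply \eqref{B2} with $x=y'=x_n^0$ at $y=T_nb_5$ and $y=T_nb_6$, and average with weights $\frac67$ and $\frac17$. The terms containing $a_x$ cancel. By \eqref{geom}, $b_0$ is a convex combination of $b_1$, $b_3$ and the origin, and $f_n(0)\to0$. So
\begin{equation}\label{up2}
\tfrac67f_n(b_5)+\tfrac17f_n(b_6)\leqslant f_n(b_0)+O(1/R_n)\leqslant\tfrac{11}{14}f_n(b_1)+\tfrac5{28}f_n(b_3)+o(1).
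\end{equation}
Since $f_n\geqslant0$, \eqref{up1} and \eqref{up2} give $m_{n+1}\leqslant c\,(1+m_n/(n+1))$ for a constant $c$. Hence $(m_n)$ is bounded, and \eqref{up1} yields $\limsup f_n(b_i)\leqslant|b_i|$ for $i=1,3$. On the other hand, Lemma \ref{lem:pot}\,\ref{p3} gives $\liminf f_n(b_i)\geqslant|b_i|$ for $i=5,6$. In the limit, \eqref{up2} contradicts \eqref{geom}.
\end{proof}

\end{document}
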